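\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Liouville theorems in convex cones]{A short proof of the Liouville theorems for $p$-Laplacian equations in convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Dai, Gui and Luo proved that the anisotropic equation $-\Delta_p^Hu=f(u)$, with $f$ subcritical and with Neumann condition, has no nontrivial bounded nonnegative solution in a convex cone of $\R^N$. We give a short proof. A two-point maximum principle bounds the gradient of $u$ by that of radial solutions in a dimension $n>N$, and this bound fails near the supremum of $u$. The only regularity used is H\"older continuity, and neither the cone nor the operator is approximated. We also recover their other two theorems: the Liouville theorem for unbounded solutions when $f$ is a power, and the classification at the critical exponent without finite-energy condition.
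\end{abstract}
\maketitle
{\small {\bf Keywords:} Finsler $p$-Laplacian; convex cones; Liouville theorems; two-point maximum principle; critical exponent.}

\section{Introduction}

\subsection{Background and setting of the problem}
Let $N\ge3$, $1<p<N$, $p'=\frac p{p-1}$ and $p^*=\frac{Np}{N-p}$. Let $\cC\subseteq\R^N$ be an open convex cone with vertex at the origin and outer unit normal $\nu$. Our subject is the problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
&-\Delta_p^Hu:=-\operatorname{div}\ba(\nabla u)=f(u)&&\text{in }\cC,\\
&\ba(\nabla u)\cdot\nu=0&&\text{on }\partial\cC,
\end{aligned}\right.
\end{equation}
where $\ba=H^{p-1}\nabla H$. Throughout, $H\in C^2(\R^N\setminus\{0\})$ is convex, positively homogeneous of degree one and positive away from the origin, and
\begin{equation}\label{H}
\sigma_1\mathrm{Id}\le\nabla^2(H^2/2)\le\sigma_2\mathrm{Id}\qquad\text{in }\R^N\setminus\{0\}
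\end{equation}
for some $0<\sigma_1\le\sigma_2$. We do not assume that $H$ is even.

\begin{defn}
A weak solution of \eqref{eq} is a function $u\in W^{1,p}_{loc}(\overline\cC)$ with
\[
\int_\cC\ba(\nabla u)\cdot\nabla\zeta=\int_\cC f(u)\zeta
\]
for every $\zeta\in W^{1,p}(\cC)\cap L^\infty(\cC)$ of bounded support.
\end{defn}

Following Serrin and Zou \cite{SZ}, one calls a nonnegative $f\in C[0,\infty)\cap C^1(0,\infty)$ \emph{subcritical} if
\begin{equation}\label{sub}
tf'(t)\le(\alpha-1)f(t)\quad\text{for all }t>0,\qquad\text{with some }1<\alpha<p^*.
\end{equation}
In $\R^N$, the subcritical Liouville theorem is due to Gidas and Spruck \cite{GS} for the Laplacian and to Serrin and Zou \cite{SZ} for the $p$-Laplacian. See \cite{Wu} for a short proof by a $P$-function when $p=2$, \cite{LWY} for anisotropic operators, and \cite{HSWZ,HW,HSW} for manifolds without boundary. At the critical exponent, Ciraolo, Figalli and Roncoroni \cite{CFR} classified the finite-energy solutions in convex cones. In $\R^N$ the energy condition was removed by Ou \cite{Ou} for $p>\frac{N+1}3$, by Zhang \cite{Zh} for all $p$, and by Le \cite{Le} for general $H$. For manifolds with convex boundary, see \cite{Li}.

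Chen, Dai, Gui and Luo \cite{CDGL} carried the subcritical theory, and Ou's theorem, over to convex cones. Theirs is the only earlier proof of the subcritical theorem in this setting that we know. They smooth both the cone and the operator to prove that $\ba(\nabla u)\in W^{1,2}_{loc}(\overline\cC)$. They then pass the Serrin--Zou identity through this double approximation, and finish with integral estimates that depend on the ranges of $N$, $p$ and $\alpha$. The purpose of this paper is to prove their main theorem without any of these steps.

\subsection{Main results}
Put $F(t)=\int_0^tf$. Condition \eqref{sub} says that $(tf)'\le\alpha f$, so it implies
\begin{equation}\label{subF}
tf(t)\le\alpha F(t)\quad\text{for all }t>0,\qquad\text{with some }\alpha<p^*.
\end{equation}
The following statement therefore contains the main theorem \cite[Theorem 1.2]{CDGL}.

\begin{thm}\label{main}
Let $f\in C[0,\infty)$ be positive on $(0,\infty)$ and satisfy \eqref{subF}. Then every bounded nonnegative weak solution of \eqref{eq} vanishes identically.
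\end{thm}

The usual rescaling removes the boundedness assumption for powers, which gives \cite[Theorem 1.3]{CDGL}.

\begin{thm}\label{power}
Let $f(t)=t^q$ with $0<q<p^*-1$. Then every nonnegative weak solution of \eqref{eq} vanishes identically.
\end{thm}

\begin{rem}
Theorem \ref{main} requires no derivative of $f$. For the isotropic operator on manifolds without boundary, condition \eqref{subF} already appears in \cite{HSWZ}.
\end{rem}

Our treatment of the boundary also shortens the proof of the remaining theorem \cite[Theorem 1.5]{CDGL}. After a rotation, $\cC=\R^k\times\widetilde\cC$, where $\widetilde\cC$ contains no line.

\begin{thm}\label{crit}
Let $H(\xi)=|\xi|$, $f(t)=t^{p^*-1}$ and $\frac{N+1}3<p<N$. Then every positive weak solution of \eqref{eq} has the form
\[
u(x)=\left(\frac{\lambda^{\frac1{p-1}}N^{\frac1p}\big(\frac{N-p}{p-1}\big)^{\frac{p-1}p}}{\lambda^{p'}+|x-x_0|^{p'}}\right)^{\frac{N-p}p},\qquad\lambda>0,\quad x_0\in\R^k\times\{0\}.
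\]
\end{thm}

Let us describe the ingredients and where they come from.

First, we express a gradient bound $H(\nabla u)\le\psi(u)$ as an inequality between the values of $u$ at two points. If it fails, we look at a pair of points where it fails most. After a small perturbation adapted to $H$, convexity keeps both points off the boundary, whatever its corners. The equation at the two points then yields an inequality involving only $\psi$, $f$ and the distance between the points (Proposition \ref{two}).

Next, we take for $\psi$ the slope of a radial solution in a real dimension $n>N$ in which $f$ is still subcritical. These solutions reach zero at a finite radius, so their slopes are positive on the whole range of $u$. Hence no cut-off and no information at infinity are needed. The gap $n>N$ allows us to slide through the whole family of slopes, and it also gives the final contradiction.

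Two-point proofs of gradient bounds of Modica type \cite{Mo} are due to Andrews and Xiong \cite{AX}, and the interior part of Proposition \ref{two} is a variant of their method. Comparison with radial models goes back to Kr\"oger \cite{Kr} and Bakry and Qian \cite{BQ}. The closest recent works are \cite{HSWZ,HW,Sun}, which compare solutions of subcritical equations with radial solutions on hyperbolic space. An auxiliary dimension and continuation in a model parameter both occur in \cite{HSWZ}. These papers treat the isotropic operator without boundary and rest on Bochner-type identities. What we add is the boundary argument, and the observation that the comparison alone proves the Liouville theorem.

Finally, Theorem \ref{crit} does use an integral inequality. We obtain it, together with the second-order regularity up to the boundary, by expanding the area formula for a contact map. Contact maps are the tool of the Alexandrov--Bakelman--Pucci method, used in cones in \cite{CRS}, and the expansion is in the spirit of \cite{BL}. From that inequality on, we follow Ou \cite{Ou} and V\'etois \cite{Ve}, as does \cite{CDGL}.

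\medskip
Section 2 states the classical facts that we quote and proves a touching lemma. Section 3 contains the two-point inequality. Theorems \ref{main} and \ref{power} are proved in Section 4. Theorem \ref{crit} is proved in Section 5, on which nothing else depends.

The letters $c,C$ stand for positive constants. A cut-off $\eta$ at scale $R$ is a function in $C_c^\infty(B_{2R})$ with $0\le\eta\le1$, $\eta=1$ on $B_R$ and $|\nabla\eta|\le C/R$.

\section{Preliminaries}

The field $\ba=\nabla(H^p/p)$ is monotone and positively homogeneous of degree $p-1$. For $\xi\ne0$ the matrix $A(\xi)=\nabla\ba(\xi)$ is symmetric, positive definite and continuous in $\xi$. Homogeneity and convexity give
\[
A(\xi)\xi=(p-1)\ba(\xi),\qquad\ba(\xi)\cdot\xi=H(\xi)^p,\qquad\ba(\xi)\cdot\xi'\le H(\xi)^{p-1}H(\xi').
\]
Let $H_0(z)=\sup_{H(\xi)=1}z\cdot\xi$ be the dual norm. By \eqref{H} and Legendre duality, $H_0\in C^2(\R^N\setminus\{0\})$ and
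\begin{equation}\label{dual}
H(\nabla H_0)=1,\qquad\ba(\nabla H_0(z))=\frac z{H_0(z)},\qquad\tr\big(A(\nabla H_0)\nabla^2H_0\big)=\frac{N-1}{H_0}.
\end{equation}
The third identity is the divergence of the second.

Limits of translated cones need not be cones, so we work in a slightly larger class. We call $\Omega$ \emph{admissible} if $\Omega=\R^N$, or if in suitable orthonormal coordinates $\Omega=\{x_N>g(x')\}$ with $g:\R^{N-1}\to\R$ convex and Lipschitz. Every open convex cone is admissible: choose the last coordinate vector $e$ inside it. There is $c_0>0$ such that, for a.e.\ $x\in\partial\Omega$,
\begin{equation}\label{convex}
e\cdot\nu(x)\le-c_0,\qquad(x-z)\cdot\nu(x)\ge\operatorname{dist}(z,\partial\Omega)\quad\text{for all }z\in\overline\Omega.
\end{equation}
From now on $\Omega$ is admissible, $f\ge0$ is continuous, and a \emph{solution in $\Omega$} is a nonnegative weak solution of \eqref{eq} with $\Omega$ in place of $\cC$.

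The shear $x_N\mapsto x_N-g(x')$, followed by even reflection, turns a solution in $\Omega$ into a solution in $\R^N$ of an equation $-\operatorname{div}\mathcal A(x,\nabla u)=f(u)$ with $\mathcal A\cdot\xi\ge c|\xi|^p$ and $|\mathcal A|\le C|\xi|^{p-1}$. So the classical interior estimates of Serrin \cite{Se} and Trudinger \cite{Tr} hold up to the boundary. They give (i) and (ii) below; for critical growth one first applies the Brezis--Kato argument \cite{BK}, see also \cite[Lemma 2.1]{CFR}. Part (iii) is from \cite{To}.

\begin{lem}\label{reg}
Let $u$ be a solution in $\Omega$.
\begin{itemize}
\item[(i)] If $u\le M$ in $\Omega\cap B_{2R}(x)$, then $u$ is bounded in $C^\gamma(\overline\Omega\cap B_R(x))$ and in $W^{1,p}(\Omega\cap B_R(x))$. The bounds and $\gamma\in(0,1)$ depend only on $M,R,f,N,p,H$ and the Lipschitz constant of $g$.
\item[(ii)] If $f(t)\le C(1+t^{p^*-1})$, then $u\in L^\infty_{loc}(\overline\Omega)$, and either $u\equiv0$ or $u>0$ on $\overline\Omega$.
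\item[(iii)] Local bounds for $u$ give local $C^{1,\theta}$ bounds in the interior of $\Omega$, for some $\theta>0$.
\end{itemize}
\end{lem}

For Theorem \ref{main} we need only one consequence of (i): a bounded solution is uniformly continuous.

We also quote the theorem on sums. For a continuous function $w$, let $J^+w(x)$ be the set of pairs $(\nabla\phi(x),\nabla^2\phi(x))$, where $\phi\in C^2$ and $w-\phi$ has a local maximum at $x$. Let $\overline J^+w(x)$ consist of the limits of elements of $J^+w(x_j)$ with $x_j\to x$. Define $\overline J^-w(x)$ likewise, with minima.

\begin{lem}[{\cite[Theorem 3.2]{CIL}}]\label{sums}
Let $w(y)-w(x)-G(x,y)$ have an interior local maximum at $(\bar x,\bar y)$, where $w$ is continuous and $G$ is $C^2$ near this point. Put $S=\nabla^2G(\bar x,\bar y)$. For every $\delta>0$ there are symmetric matrices $X,Y$ with $(-\nabla_xG,X)\in\overline J^-w(\bar x)$, $(\nabla_yG,Y)\in\overline J^+w(\bar y)$ and
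\[
-\big(\delta^{-1}+\|S\|\big)\mathrm{Id}\le\begin{pmatrix}-X&0\\0&Y\end{pmatrix}\le S+\delta S^2.
\]
\end{lem}

The next lemma turns the weak formulation into pointwise information.

\begin{lem}\label{touch}
Let $u\in C(\overline\Omega)$ be a solution in $\Omega$. Let $\phi$ be $C^2$ near $x_0\in\overline\Omega$, with $\nabla\phi(x_0)\ne0$, and let $u-\phi$ have a local maximum on $\overline\Omega$ at $x_0$.
\begin{itemize}
\item[(i)] If $x_0\in\Omega$, then $\Delta_p^H\phi(x_0)\ge-f(u(x_0))$.
\item[(ii)] If $\ba(\nabla\phi)\cdot\nu\ge\kappa$ a.e.\ on $\partial\Omega$ near $x_0$, for some $\kappa>0$, then $x_0\in\Omega$.
\end{itemize}
At a local minimum the same holds with $\le-f(u(x_0))$ in \textup{(i)} and $\le-\kappa$ in \textup{(ii)}.
\end{lem}

\begin{proof}
Suppose that (ii) fails. Let $\ell$ be a nonconstant affine function with $\ell(x_0)=0$ and $\ell\ge0$ in $\Omega$, and replace $\phi$ by $\phi+\delta\ell-T\ell^2$. For a small fixed $\delta>0$ and every $T>0$, the hypotheses persist near $x_0$, with $\kappa/2$ in place of $\kappa$. Moreover $\Delta_p^H\phi(x_0)\to-\infty$ as $T\to\infty$.

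So if either assertion fails, we may assume that $\Delta_p^H\phi(x_0)<-f(u(x_0))$. Adding $|x-x_0|^4$ to $\phi$ makes the maximum strict. On a small ball $B$ about $x_0$ we then have $\Delta_p^H\phi+f(u)<0$ in $\Omega\cap B$ and $\ba(\nabla\phi)\cdot\nu\ge0$ on $\partial\Omega\cap B$. For $b$ slightly less than $(u-\phi)(x_0)$, the function $\zeta=(u-\phi-b)_+\mathbf 1_B$ is a nonzero test function. By monotonicity and the divergence theorem,
\[
0\le\int_\Omega\big(\ba(\nabla u)-\ba(\nabla\phi)\big)\cdot\nabla\zeta=\int_\Omega\big(f(u)+\Delta_p^H\phi\big)\zeta-\int_{\partial\Omega}\zeta\,\ba(\nabla\phi)\cdot\nu<0,
\]
which is absurd. For a minimum, reverse the signs.
\end{proof}

\section{The two-point inequality in convex cones}

Let $u$ be a solution in $\Omega$ with $0\le u\le M$. We say that a positive function $\psi\in C^1[0,M]$ \emph{controls} $u$ if
\begin{equation}\label{control}
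\int_{u(x)}^{u(y)}\frac{ds}{\psi(s)}\le H_0(y-x)\qquad\text{for all }x,y\in\overline\Omega.
\end{equation}
In that case $u$ is Lipschitz, $H(\nabla u)\le\psi(u)$ a.e., and every larger function also controls $u$.

\begin{prop}\label{two}
Suppose that a positive $\psi\in C^1[0,M]$ does not control $u$, and put
\[
h=f\psi^{1-p}+(p-1)\psi'.
\]
Then there are $0\le s<t\le M$ and $d>0$ such that $(s,t,d)$ is a limit of triples $\big(u(x),u(y),H_0(y-x)\big)$ with $x,y\in\overline\Omega$, and
\begin{equation}\label{key}
\lambda^2h(s)-\mu^2h(t)\le\frac{N-1}d(\lambda-\mu)^2\qquad\text{for all }\lambda,\mu\in\R.
\end{equation}
\end{prop}

\begin{proof}
Extend $\rho(s)=\int_0^s1/\psi$ to an increasing $C^2$ diffeomorphism of $\R$, and let $w=\rho(u)$. By assumption,
\[
Z(x,y)=w(y)-w(x)-H_0(y-x)
\]
has a supremum $m>0$ on $\overline\Omega\times\overline\Omega$. Choose $\eps_k\downarrow0$ and points with $Z(x_k,y_k)\ge m-\eps_k^2$. As $w$ is bounded and uniformly continuous, $|y_k-x_k|$ stays away from $\infty$ and from $0$. Along a subsequence, $y_k-x_k\to z\ne0$, $u(x_k)\to s$ and $u(y_k)\to t>s$. Set
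\[
d=H_0(z),\qquad\xi=\nabla H_0(z),\qquad A_0=A(\xi),\qquad Q(x)=\tfrac12A_0^{-1}x\cdot x.
\]
Fix $\delta\in(0,1)$, and let $(\bar x,\bar y)$, which depends on $k$, maximize
\[
Z(x,y)-\delta Q(x-x_k-\eps_ke)-\delta Q(y-y_k-\eps_ke)
\]
over $\overline\Omega\times\overline\Omega$. Comparison with the value at $(x_k,y_k)$ gives $|\bar x-x_k|+|\bar y-y_k|=O(\eps_k)$.

\smallskip
\noindent{\bf Step 1.} \emph{For large $k$, both points lie in $\Omega$.} Up to an additive constant,
\[
\phi(y)=H_0(y-\bar x)+\delta Q(y-y_k-\eps_ke)
\]
touches $w$ from above at $\bar y$. Since $\ba$ is $C^1$ near $\xi$, with derivative $A_0$ at $\xi$, \eqref{dual} gives
\[
\ba(\nabla\phi(y))=\frac{y-\bar x}{H_0(y-\bar x)}+\delta(y-y_k-\eps_ke)+o(\eps_k)
\]
uniformly for $|y-\bar y|\le\eps_k$. By \eqref{convex}, the normal component of this vector on $\partial\Omega$ is at least $\delta c_0\eps_k-o(\eps_k)>0$. Composing $\phi$ with $\rho^{-1}$ multiplies the vector by a positive factor. So Lemma \ref{touch}(ii) gives $\bar y\in\Omega$.

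Likewise, $\phi(x)=-H_0(\bar y-x)-\delta Q(x-x_k-\eps_ke)$ touches $w$ from below at $\bar x$, up to a constant, and
\[
\ba(\nabla\phi(x))=\frac{\bar y-x}{H_0(\bar y-x)}-\delta(x-x_k-\eps_ke)+o(\eps_k).
\]
The normal component is at most $-\delta c_0\eps_k+o(\eps_k)<0$, so $\bar x\in\Omega$.

\smallskip
\noindent{\bf Step 2.} \emph{The equation at the two points.} By Lemma \ref{touch}(i) and the chain rule, if $y\in\Omega$, $(\xi',Y)\in\overline J^+w(y)$ and $\xi'\ne0$, then
\[
\tr(A(\xi')Y)\ge-f\psi^{1-p}-(p-1)\psi'H(\xi')^p,
\]
where $f,\psi,\psi'$ are evaluated at $u(y)$. The opposite inequality holds on $\overline J^-w$.

Apply Lemma \ref{sums} at $(\bar x,\bar y)$, with the same $\delta$, and let $k\to\infty$. Both gradients tend to $\xi$, where $H(\xi)=1$, and the matrices remain bounded. Their limits $X,Y$ along a subsequence satisfy
\[
\tr(A_0Y)\ge-h(t),\qquad\tr(A_0X)\le-h(s).
\]
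The matrix inequality, evaluated on the vectors $(\lambda b,\mu b)$ with $b\in\R^N$, gives
\[
\mu^2Y-\lambda^2X\le(\lambda-\mu)^2\nabla^2H_0(z)+C\delta\,\mathrm{Id},
\]
with $C$ independent of $\delta$. Take the trace against $A_0$, use \eqref{dual}, and let $\delta\to0$. This is \eqref{key}.
\end{proof}

\section{The Liouville type theorems in convex cones}

Let $f$ be as in Theorem \ref{main}, and let $M>0$. We may increase $\alpha$, so we can fix $\alpha$ and a real number $n$ with
\[
n>N,\qquad p<\alpha<\frac{np}{n-p}.
\]
For $\tau>0$ consider the following system in the variable $s\le M$:
\begin{equation}\label{ode}
r'=-\frac1\psi,\qquad f\psi^{1-p}+(p-1)\psi'=\frac{n-1}r,\qquad r(M)=\tau,\quad\psi(M)^{p-1}=\frac{\tau f(M)}n.
\end{equation}
It describes a decreasing radial solution in dimension $n$, which has height $s$ and slope $-\psi(s)$ at radius $r(s)$.

\begin{lem}\label{radial}
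System \eqref{ode} has a positive solution $(r_\tau,\psi_\tau)\in C^1[0,M]^2$, which depends continuously on $\tau$. Moreover, $\min\psi_\tau\to\infty$ as $\tau\to\infty$, and
\begin{equation}\label{top}
\psi_\tau(s)^{p-1}\le\frac{r_\tau(s)}n\max_{[s,M]}f.
\end{equation}
\end{lem}

\begin{proof}
The system is continuous in $s$ and smooth in $(r,\psi)\in(0,\infty)^2$. This gives local existence, uniqueness and continuous dependence. Regard $s=U(r)$ and $\psi=-dU/dr$ as functions of $r$, and put $\Lambda=\psi^p/p'+F(U)$. Then
\begin{equation}\label{flux}
\frac d{dr}\big(r^{n-1}\psi^{p-1}\big)=r^{n-1}f(U),\qquad\frac{d\Lambda}{dr}=-\frac{n-1}r\psi^p.
\end{equation}
These imply the Pohozaev identity
\[
\frac d{dr}\Big(r^n\Lambda-\frac{n-p}pr^{n-1}U\psi^{p-1}\Big)=r^{n-1}\Big(nF(U)-\frac{n-p}pUf(U)\Big).
\]
By \eqref{subF}, the right side is nonnegative and the bracket on the left is positive at $r=\tau$. Hence $r^n\Lambda\ge c>0$.

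By \eqref{flux}, $\psi$ is bounded above, and it stays away from zero while $r$ is bounded. So the solution extends to $s=0$ unless $U$ is positive on all of $[\tau,\infty)$. Suppose the latter. Then $U\to0$, since otherwise the first identity in \eqref{flux} would make $\psi$ unbounded. As $r^{n-1}\psi^{p-1}$ increases, $U(r)\ge\int_r^{2r}\psi\ge c\,r\psi(r)$. Thus $\Lambda\to0$, and
\[
c\,U(r)^\alpha\le F(U(r))\le\Lambda(r)=(n-1)\int_r^\infty\frac{\psi(\sigma)^p}\sigma\,d\sigma\le Cr^{-p}U(r)^p.
\]
The first inequality holds because $F(t)/t^\alpha$ is nonincreasing. It follows that $U\le Cr^{-p/(\alpha-p)}$ and $\Lambda\le Cr^{-p\alpha/(\alpha-p)}=o(r^{-n})$, a contradiction.

Integrating the first identity in \eqref{flux} gives \eqref{top}. It also gives $\psi^{p-1}\ge2^{1-n}\tau f(M)/n$ as long as $r\le2\tau$. For large $\tau$, the radius $r(s)=\tau+\int_s^M1/\psi$ therefore never reaches $2\tau$, and this lower bound holds on all of $[0,M]$.
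\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} We prove the theorem in every admissible domain $\Omega$. Suppose that $M=\sup u\in(0,\infty)$.

\smallskip
\noindent{\bf Step 1.} \emph{Some function controls $u$.} Define $\psi$ by
\[
\frac{\psi(s)^p}{p'}=1+\int_s^M\big(f(\sigma)+\sigma\big)\,d\sigma.
\]
Then $h(s)=-s\psi(s)^{1-p}$ is strictly decreasing. So \eqref{key} cannot hold with $\lambda=\mu=1$, and $\psi$ controls $u$.

\smallskip
\noindent{\bf Step 2.} \emph{Every $\psi_\tau$ controls $u$.} The set $I$ of those $\tau$ for which this is true is closed in $(0,\infty)$. By Step 1 and Lemma \ref{radial}, it contains all large $\tau$. It remains to show that $I$ is open.

Let $\tau_0\in I$ and $\frac{N-1}{n-1}<\theta<1$. For $\tau$ near $\tau_0$ we have $\psi_\tau\ge\theta\psi_{\tau_0}$. If such a $\tau$ is not in $I$, apply Proposition \ref{two} to $\psi_\tau$, for which $h=(n-1)/r_\tau$. With $\lambda=r_\tau(s)>\mu=r_\tau(t)$, inequality \eqref{key} becomes
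\[
d\le\frac{N-1}{n-1}(\lambda-\mu).
\]
But $\psi_{\tau_0}$ controls $u$, so
\[
d\ge\int_s^t\frac1{\psi_{\tau_0}}\ge\theta\int_s^t\frac1{\psi_\tau}=\theta(\lambda-\mu).
\]
These are incompatible. Hence $I=(0,\infty)$.

\smallskip
\noindent{\bf Step 3.} \emph{A contradiction near the supremum.} Let $R>0$ be small and $\tau=R^2$. Choose $y\in\Omega$ with $u(y)>M-R$ and $r_\tau(u(y))<2R^2$. Put $d(x)=H_0(y-x)$ and $B=\{x\in\Omega:d(x)<R\}$. By Step 1, $u=M-O(R)$ on $B$. By Step 2, $r_\tau(u)\le d+2R^2$. So \eqref{top} gives, as $R\to0$,
\[
H(\nabla u)^{p-1}\le\psi_\tau(u)^{p-1}\le\frac{f(M)+o(1)}n\,(d+2R^2)\qquad\text{a.e.\ in }B.
\]
Test the equation with $\zeta=(R-d)_+$. Since $H(\nabla\zeta)=1$ a.e.\ in $B$, we get
\[
\big(f(M)+o(1)\big)\int_B(R-d)\le\frac{f(M)+o(1)}n\int_B(d+2R^2).
\]
By convexity, $|B\cap\{d<\sigma R\}|\ge\sigma^N|B|$ for $0<\sigma<1$. So the mean of $d$ over $B$ is at most $\frac N{N+1}R$. Divide by $f(M)R|B|$ and let $R\to0$. The result is $\frac1{N+1}\le\frac N{n(N+1)}$, which contradicts $n>N$. \qed

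\medskip
\noindent{\bf Proof of Theorem \ref{power}.} Suppose that $u\not\equiv0$. By Lemma \ref{reg}, $u$ is continuous and positive on $\overline\cC$. Both cases below are standard, and they follow the same plan as in \cite{CDGL}.

\smallskip
\noindent{\bf Case 1.} $q>p-1$. We rescale as in \cite{PQS}. Put $\sigma=(q+1-p)/p$, let $x_j$ maximize $(j-|x|)u(x)^\sigma$ on $\overline{\cC\cap B_j}$, and put $M_j=u(x_j)$. Then $R_j=\frac12(j-|x_j|)M_j^\sigma\ge\frac j2u(0)^\sigma\to\infty$. The functions
\[
u_j(x)=M_j^{-1}u(x_j+M_j^{-\sigma}x)
\]
solve the same problem in $\Omega_j=M_j^\sigma(\cC-x_j)$. They satisfy $u_j(0)=1$, and $u_j\le2^{1/\sigma}$ in $\Omega_j\cap B_{R_j}$.

Unless $\cC=\R^N$, the $\Omega_j$ are epigraphs of convex functions $g_j$ with a common Lipschitz constant and with $g_j(0)\le0$. Along a subsequence, $g_j$ converges locally uniformly, possibly to $-\infty$. So $\Omega_j$ converges to an admissible domain $\Omega$. By Lemma \ref{reg}, a further subsequence of $u_j$ converges in $C^1_{loc}(\Omega)$ to a bounded $u_\infty\in W^{1,p}_{loc}(\overline\Omega)$, and the uniform H\"older bound gives $u_\infty(0)=1$. The fields $\mathbf 1_{\Omega_j}\ba(\nabla u_j)$ converge a.e.\ and are bounded in $L^{p'}_{loc}(\R^N)$, so the weak formulation passes to the limit. This contradicts Theorem \ref{main} in $\Omega$.

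\smallskip
\noindent{\bf Case 2.} $q\le p-1$. Let $\eta$ be a cut-off at scale $R$, let $b>0$ and $j\ge p$. Testing with $u^{-b}\eta^j$ and using Young's inequality, we find
\[
\int_\cC u^{q-b}\eta^j\le CR^{-p}\int_{\cC\cap B_{2R}}u^{p-1-b}\eta^{j-p}.
\]
If $q=p-1$, the choice $b=q$ gives $R^N\le CR^{N-p}$. If $q<p-1$, take $b$ so large that $j=\frac{p(b-q)}{p-1-q}>N$. The integrand on the right is then $(u^{q-b}\eta^j)^{1-p/j}$, and H\"older's inequality gives $\int_\cC u^{q-b}\eta^j\le CR^{N-j}$. Both conclusions are false for large $R$. \qed

\section{Classification of positive solutions to the critical equation in convex cones}

Let $u$ be as in Theorem \ref{crit}. By Lemma \ref{reg}, $u$ is positive and locally H\"older continuous on $\overline\cC$, and $C^1$ in $\cC$. By Schauder theory it is smooth on $\{x\in\cC:\nabla u\ne0\}$. We begin with the gradient estimate of Ishii and Lions \cite{IL}, which Lemma \ref{touch} extends to the boundary.

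\begin{lem}\label{lip}
$\nabla u\in L^\infty_{loc}(\overline\cC)$.
\end{lem}

\begin{proof}
Fix $R>0$. Let $K$ be the supremum of $u$ on $\cC\cap B_{R+1}$, and let $\gamma\in(0,1)$ be a H\"older exponent of $u$ there. Put $\omega(d)=d-d^{1+\gamma}/8$, so that $\frac12\le\omega'\le1$ on $[0,2]$. For $x_0\in\cC\cap B_R$ consider
\[
\Phi(x,y)=u(y)-u(x)-L\omega(|y-x|)-K\big(|x-x_0|^2+|y-x_0|^2\big),\qquad x,y\in\overline{\cC\cap B_1(x_0)}.
\]
We claim that $\Phi\le0$ for some large $L$ independent of $x_0$. Taking $x=x_0$ then gives $|\nabla u(x_0)|\le L$.

Suppose that $\Phi$ has a positive maximum at $(x,y)$. Then $d=|y-x|>0$, and $\delta^2=|x-x_0|^2+|y-x_0|^2$ satisfies $\delta<1$ and $\delta^2\le Cd^\gamma$. Since $x_0$ is an interior point, \eqref{convex} and Lemma \ref{touch}(ii) show that $x,y\in\cC$. With $z=(y-x)/d$, both $\nabla u(x)$ and $\nabla u(y)$ equal $L\omega'(d)z+O(\delta)$. So $u$ is smooth near $x$ and $y$, and there are orthonormal bases $(e_i)$, $(e_i')$ with
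\[
e_1=\frac{\nabla u(y)}{|\nabla u(y)|},\qquad e_1'=-\frac{\nabla u(x)}{|\nabla u(x)|},\qquad e_1-e_1'=2z+O(\delta/L),
\]
and $e_i-e_i'=O(\delta/L)$ for $i\ge2$. The second derivatives of $\Phi$ in the directions $(e_i',e_i)$ are nonpositive. Add them, with weight $p-1$ for $i=1$ and weight $1$ otherwise. At each of the two points the terms in $u$ sum to $\pm|\nabla u|^{2-p}\Delta_pu=O(L^{2-p})$. Therefore
\[
-CL^{2-p}\le(p-1)L\omega''(d)+\frac{C\delta^2}{Ld}+C\le\Big(-cL+\frac CL\Big)d^{\gamma-1}+C.
\]
Since $d\le2$ and $2-p<1$, this is false for large $L$.
\end{proof}

As in \cite{CFR,Ou}, set
\[
v=u^{-\frac p{N-p}},\qquad V=\ba(\nabla v),\qquad P=\frac1v\Big(\frac{|\nabla v|^p}{p'}+\beta\Big),\qquad\beta=\frac1N\Big(\frac p{N-p}\Big)^{p-1}.
\]
By Lemma \ref{lip}, $V$ and $P$ are locally bounded on $\overline\cC$. Testing \eqref{eq} with $v^{N/p'}\zeta$ gives
\begin{equation}\label{weakv}
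\int_\cC\big(V\cdot\nabla\zeta+NP\zeta\big)=0.
\end{equation}
By density, this holds for all $\zeta\in W^{1,1}(\cC)$ of bounded support.

Where $V\ne0$, write $A=A(\nabla v)$, $\nabla V=(\partial_jV_i)=A\nabla^2v$ and $E=\nabla V-P\,\mathrm{Id}$. Then $\tr E=0$, and $S=A^{-1/2}EA^{1/2}$ is symmetric. The eigenvalues of $A$ have bounded ratio, so $\tr E^2=|S|^2\ge c|E|^2$. Using $|\nabla v|^p=|V|^{p'}$ and $A\nabla v=(p-1)V$, we also find
\begin{equation}\label{kato}
\nabla P=\frac{E^T\nabla v}v,\qquad\nabla P\cdot EV=\frac{|SA^{1/2}\nabla v|^2}{(p-1)v}\le\frac{|\nabla v|^p}v\tr E^2\le p'P\tr E^2.
\end{equation}

The next proposition takes the place of \cite[Propositions 3.1 and 3.4]{CDGL}.

\begin{prop}\label{bochner}
The set $\{V=0\}$ has measure zero, $V$ and $P$ belong to $W^{1,2}_{loc}(\overline\cC)$, and
\begin{equation}\label{int}
\int_\cC v^{1-N}\big(\varphi\tr E^2+\nabla\varphi\cdot EV\big)\le0
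\end{equation}
for every $0\le\varphi\in W^{1,2}(\cC)\cap L^\infty(\cC)$ of bounded support.
\end{prop}

\begin{proof}
Let first $0\le\varphi\in C_c^\infty(B_R)$, and put $D=\cC\cap B_{R+1}$. Given $y\in\cC\cap B_R$, let $x$ minimize
\[
v(x)+\frac{t^{1-p'}}{p'}|y-x|^{p'}
\]
over $\overline\cC$. If $t>0$ is small, independently of $y$, then $|x-y|<1$. At $x$, the function $u$ is touched from above by a radially increasing function centered at the interior point $y$. By \eqref{convex} and Lemma \ref{touch}(ii), $x\notin\partial\cC$. The first-order condition now reads $y=x+tV(x)$. By the second-order condition, either $V(x)=0$ or $x$ belongs to
\[
\Gamma_t=\{x\in D:\ V\ne0\text{ and }\mathrm{Id}+t\nabla V\text{ has nonnegative eigenvalues}\}.
\]
Let $J_t$ equal $\det(\mathrm{Id}+t\nabla V)$ on $\Gamma_t$, $1$ on $\{V=0\}$, and $0$ elsewhere. The area formula gives $\int_\cC\varphi\le\int_D\varphi(x+tV)J_t$. Hence
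\begin{equation}\label{area}
\int_D\varphi(x+tV)\big[(1+tP)^N-J_t\big]\le\int_D\big[\varphi(x+tV)(1+tP)^N-\varphi(x)\big].
\end{equation}
The bracket on the left is nonnegative, by the inequality of arithmetic and geometric means. Divided by $t^2/2$, it tends to $\tr E^2$ where $V\ne0$, and to $+\infty$ where $V=0$. On the right, the term of order $t$ vanishes by \eqref{weakv}. So Fatou's lemma shows that $\{V=0\}$ is a null set, $\varphi$ being arbitrary, and that
\begin{equation}\label{fatou}
\int_\cC\varphi\tr E^2\le\int_\cC\big(\nabla^2\varphi\,V\cdot V+2NP\,V\cdot\nabla\varphi+N(N-1)P^2\varphi\big).
\end{equation}

In particular, $\mathbf 1_{\{V\ne0\}}\nabla V\in L^2_{loc}(\overline\cC)$. This function dominates the gradients of the truncations $(\pm V_i-\eps)_+$, which are locally Lipschitz in $\cC$. Letting $\eps\to0$, we get $V\in W^{1,2}_{loc}(\overline\cC)$, and then $P\in W^{1,2}_{loc}(\overline\cC)$.

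We may now take $\zeta=V\cdot\nabla\varphi+(N-1)P\varphi$ in \eqref{weakv}. This turns \eqref{fatou} into
\[
\int_\cC\big(\varphi\tr E^2+\nabla\varphi\cdot EV+(N-1)\varphi\,V\cdot\nabla P\big)\le0.
\]
By density, this holds for all $\varphi$ in the statement. Replace $\varphi$ by $v^{1-N}\varphi$. Since $V\cdot\nabla P=\nabla v\cdot EV/v$, the result is \eqref{int}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{crit}.} As $N\ge3$ and $\frac{N+1}3<p<N$, we can choose $m$ with
\[
\max\{0,\ p-2,\ N-2p\}<pm<\min\{p-1,\ N-2\}.
\]
Put $s=N-2-m$, so that $0<s<N/p'$. Let $\eta$ be a cut-off at scale $R\ge1$, and take $\varphi=P^{-m}\eta^2$ in \eqref{int}. Since $mp'<1$, \eqref{kato} and the Cauchy--Schwarz inequality give
\begin{equation}\label{cacc}
\int_{\cC\cap B_R}v^{1-N}P^{-m}|E|^2\le\frac C{R^2}\int_{\cC\cap B_{2R}}v^{1-N}P^{-m}|V|^2\le\frac C{R^2}\int_{\cC\cap B_{2R}}v^{-s}P.
\end{equation}
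In the last step we used $|V|^2\le C(vP)^{2/p'}\le C(vP)^{1+m}$, which holds because $vP\ge\beta$ and $pm>p-2$.

We claim that $\int_{\cC\cap B_R}v^{-s}P=o(R^2)$. Take $\zeta=v^{-s}\eta^j$ in \eqref{weakv}, with $j=\max\{p,s+1\}$. Since $|\nabla v|^p\le p'vP$ and $sp'<N$, Young's inequality yields
\[
I:=\int_\cC v^{-s}P\eta^j\le CR^{-p}\int_{\cC\cap B_{2R}}v^{p-1-s}\eta^{j-p}.
\]

\noindent{\bf Case 1.} $s>p-1$. The last integrand is at most $C(v^{-s}P\eta^j)^{1-p/j}$, because $P\ge\beta/v$. By H\"older's inequality, $I\le CR^{N-j}=CR^{1+m}=o(R^2)$.

\smallskip
\noindent{\bf Case 2.} $s\le p-1$. The function $G=c|x|^{-\frac{N-p}{p-1}}$ is $p$-harmonic away from the origin and satisfies the Neumann condition on $\partial\cC$. Choose $c>0$ with $G\le u$ on $\overline\cC\cap\partial B_1$. Testing the equations of $G$ and $u$ with $(G-u-\eps)_+$ on $\cC\setminus B_1$, and letting $\eps\to0$, shows that $G\le u$ there. So $v\le CR^{p'}$ in $\cC\cap B_{2R}$, and $I\le CR^{N-sp'}$. This is $o(R^2)$ because $pm<N-2$.

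\smallskip
The claim and \eqref{cacc} give $E=0$ a.e. By \eqref{kato}, $P$ is a positive constant. Hence $V=P(x-x_0)$ for some $x_0\in\R^N$, and the definition of $P$ gives
\[
v=\frac\beta P+\frac{P^{p'-1}}{p'}|x-x_0|^{p'}.
\]
This is the asserted formula, with $\lambda=N^{1/p}\big(\frac{N-p}{p-1}\big)^{1/p'}\beta/P$. Finally, $V\cdot\nu=0$ and $x\cdot\nu=0$ a.e.\ on $\partial\cC$, so $x_0\cdot\nu=0$ a.e. Thus $x_0\cdot\nabla\mathbf 1_\cC=0$ in the sense of distributions. The cone is therefore invariant under translations along $x_0$, which means that $x_0\in\R^k\times\{0\}$. \qed

\end{document}
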